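# Milman's spectral comparison theorem by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Milman proved that every eigenvalue of a uniformly log-concave measure on $\mathbb R^n$ is at least the corresponding Gaussian eigenvalue. His proof rests on Caffarelli's contraction theorem. We give a short direct proof by a ladder argument, as for the harmonic oscillator. One integration by parts shows that the symmetrized gradient lowers the energy of a suitable Laplacian on symmetric tensors, and counting constant tensors then gives the Gaussian multiplicities. The same inequality also gives the sharp Gaussian rate of polynomial approximation.

## 1. Introduction

Throughout, $d\mu=e^{-V}dx$ on $\mathbb R^n$, where $V$ is smooth and
$$\nabla^2V\ge\rho\,\mathrm{Id},\qquad \rho>0 .$$
Nothing else is assumed about $V$. Let $\lambda_1(\mu)\le\lambda_2(\mu)\le\cdots$ be the eigenvalues, with multiplicity, of $L=-\Delta+\nabla V\cdot\nabla$ in $L^2(\mu)$. Discreteness of the spectrum will come out of the proof.

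Let $\gamma^n_\rho$ be the Gaussian measure with covariance $\rho^{-1}\mathrm{Id}$. Its eigenfunctions are the Hermite polynomials, and its eigenvalues are $r\rho$, $r=0,1,2,\dots$, with multiplicities
$$d_r=\binom{n+r-1}{r}=\dim \mathrm{Sym}^r(\mathbb R^n).$$

**Theorem 1** (Milman [15, Theorem 1.1]). *For every $k\ge1$,*
$$\lambda_k(\mu)\ge\lambda_k(\gamma_\rho^n).$$

### Previous proofs

Milman pulls test functions back by a $1$-Lipschitz map that sends $\gamma^n_\rho$ to a multiple of $\mu$, and applies the min–max principle. The difficulty lies in the existence of the map, which is Caffarelli's theorem. That theorem now has several proofs.

- Caffarelli [6] uses the Brenier map and a maximum principle for the Monge–Ampère equation.
- Kim and Milman [13] integrate a vector field along the Ornstein–Uhlenbeck flow, control it by the Prékopa–Leindler theorem, and pass to infinite time.
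- Fathi, Gozlan and Prod'homme [11] use entropic optimal transport. The shorter proof of Chewi and Pooladian [7] combines existence and convergence of entropic potentials with the Brascamp–Lieb and Cramér–Rao inequalities.
- Gozlan's recent proof [12] uses duality and dual attainment for weak optimal transport, Strassen's theorem, and the change of variables formula for gradients of convex functions.

Klartag and Putterman [14] proved a related statement, the monotonicity of the spectrum under Gaussian convolution. One of their proofs avoids transport by differentiating Rayleigh quotients along the heat flow, and it also uses Prékopa–Leindler.

Direct arguments from Bochner's formula cover special cases of Theorem 1. The bound $\lambda_2\ge\rho$ is classical [2]. The bound $\lambda_{n+2}\ge2\rho$ follows from an inequality of Cordero-Erausquin [8], which Bonnefont and Joulin reproved in this way [4]. They also estimated all eigenvalues in dimension one [5]. Diez [9], following [15, §1.1], recently noted that it was unclear how information at the level of Bochner's formula could control the whole spectrum.

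### What is new

We prove Theorem 1 in full from Bochner's formula. The proof uses no transport, no flow of measures, no approximation of $V$, and no previously known functional inequality. Besides the spectral theorem, it needs only the two textbook facts that are already used to make $L$ self-adjoint:

- **(F1)** A densely defined nonnegative symmetric operator $A$ is essentially self-adjoint if $A+1$ has dense range [16, Theorem X.26].
- **(F2)** Distributional solutions of a homogeneous linear elliptic system with smooth coefficients are smooth [17, Chapter 5].

Here is the idea. Let $N(\lambda)$ count the eigenvalues below $\lambda$. The usual Bochner formula says that differentiation lowers energy by $\rho$. Treating the $n$ partial derivatives separately gives $N(\lambda)\le1+nN(\lambda-\rho)$. Iterating produces the multiplicities $n^r$ in place of $d_r$, because it forgets that derivatives commute. To keep this information we work with symmetric tensors and add a large multiple of the squared curl to the energy. The non-symmetric part of a gradient then costs so much that it can be discarded.

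The closest precedent is in the work of Balasubramanian and Kasiviswanathan on the KLS conjecture [3]. They prove a Bochner inequality for curl-free symmetric tensor fields, with a curvature constant independent of the order, using a weighted Helmholtz–Hodge decomposition. Lemma 2 below is a counterpart in which the curl is penalized rather than required to vanish. This change removes the projection onto curl-free fields and replaces the Hodge estimate by the one-line identity (2). No result of [3] is used.

Section 2 is the complete proof. Section 3 gives a by-product that is not needed for Theorem 1.

## 2. Proof of Theorem 1

Fix an integer $m\ge1$. We show that $L$ has at most $d_0+\dots+d_{m-1}$ eigenvalues below $m\rho$.

### The operator

An *$r$-field* is a map $F:\mathbb R^n\to(\mathbb R^n)^{\otimes r}$, with components $F_I$ for $I=(i_1,\dots,i_r)$. Put $\langle F,G\rangle=\sum_I\int F_IG_I\,d\mu$. The gradient and its formal adjoint are
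$$(\nabla F)_{aI}=\partial_aF_I,\qquad (\nabla^*U)_I=\sum_a\partial_a^*U_{aI},\qquad \partial_a^*=-\partial_a+\partial_aV .$$
We have $\partial_b\partial_a^*=\partial_a^*\partial_b+V_{ab}$, where $V_{ab}=\partial_a\partial_bV$. Integrating by parts therefore gives Bochner's formula: for smooth compactly supported $U$,
$$\|\nabla^*U\|^2=\sum_{a,b,I}\int\big(\partial_bU_{aI}\,\partial_aU_{bI}+V_{ab}\,U_{aI}U_{bI}\big)\,d\mu. \tag{1}$$

On tensors $U_{ai_1\dots i_r}$, let $\tau_s$ exchange the index $a$ with the index $i_s$. For every $r\ge0$ define
$$M=\mathrm{Id}+m\sum_{s=1}^r(\mathrm{Id}-\tau_s),\qquad AF=\nabla^*M\nabla F,\qquad \mathcal E(F,G)=\langle M\nabla F,\nabla G\rangle ,$$
and write $\mathcal E(F)=\mathcal E(F,F)$. The term $(\mathrm{Id}-\tau_s)\nabla F$ is the curl of $F$ in its $s$-th index. For $r=0$ the sum is empty, so $A=L$.

Each $\tau_s$ is an orthogonal involution, so $M$ is symmetric and $M\ge\mathrm{Id}$. Permuting $i_1,\dots,i_r$ only permutes the $\tau_s$. Hence $A$ commutes with all permutations of the indices, and with their average, the orthogonal projection $\mathrm{Sym}$ onto symmetric tensors.

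The reason for this choice of $M$ is the identity
$$\partial_b(M\nabla F)_{aI}=(M\nabla\nabla F)_{abI}. \tag{2}$$
Indeed, the two sides agree term by term, except that the right side has one more term, from exchanging $a$ with $b$. That term is $m(\partial_a\partial_b-\partial_b\partial_a)F_I=0$.

Let $H_r$ be the Hilbert space of square-integrable symmetric $r$-fields, and let $\mathcal D_r\subset H_r$ consist of the smooth compactly supported ones. Our lowering operator is
$$D=\mathrm{Sym}\circ\nabla:\mathcal D_r\to\mathcal D_{r+1}.$$

### The lowering inequality

**Lemma 2.** *If $F\in\mathcal D_r$ and $\lambda\le m\rho$, then*
$$\mathcal E(DF)-(\lambda-\rho)\|DF\|^2\ \le\ \|AF\|^2-\lambda\,\mathcal E(F).$$

*Proof.* Write $\nabla F=T+W$, where $T=DF$ and $\mathrm{Sym}\,W=0$. Both $T$ and $AT$ are symmetric, so $\langle T,W\rangle=\mathcal E(T,W)=0$.

Since $F$ is symmetric, $(\mathrm{Id}+\tau_1+\dots+\tau_r)\nabla F=(r+1)T$. Equivalently, $\sum_s(\mathrm{Id}-\tau_s)\nabla F=(r+1)W$. Therefore
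$$U:=M\nabla F=T+cW,\qquad c=1+m(r+1),$$
and
$$\mathcal E(F)=\langle U,\nabla F\rangle=\|T\|^2+c\|W\|^2. \tag{3}$$

Apply (1) to $U$. By (2), the first term on its right side is $\langle M\nabla\nabla F,\nabla U\rangle=\mathcal E(\nabla F,U)$. The second is at least $\rho\|U\|^2$. Thus
$$
\begin{aligned}
\|AF\|^2&\ge\mathcal E(T+W,\,T+cW)+\rho\|T+cW\|^2\\
&=\mathcal E(T)+\rho\|T\|^2+c\,\mathcal E(W)+\rho c^2\|W\|^2 .
\end{aligned}
$$
Subtract $\lambda$ times (3). The terms containing $W$ add up to $c\,\mathcal E(W)+c(\rho c-\lambda)\|W\|^2$, which is nonnegative because $\rho c\ge m\rho\ge\lambda$. ∎

### Self-adjointness

The usual cutoff argument for $L$ applies unchanged to $A$.

**Lemma 3.** *The operator $A$ on $\mathcal D_r$ is essentially self-adjoint in $H_r$. If $A_r$ is its closure, then every element of $\ker A_r=(A\mathcal D_r)^\perp$ is constant. In particular, $\dim\ker A_r\le d_r$.*

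*Proof.* Let $\varepsilon\in\{0,1\}$, and let $F\in H_r$ be orthogonal to $(A+\varepsilon)\mathcal D_r$. Then $(A+\varepsilon)F=0$ in distributions. This system is elliptic, since $M(\xi\otimes v)\cdot(\xi\otimes v)\ge|\xi|^2|v|^2$. So $F$ is smooth by (F2). For $\chi\in C_c^\infty(\mathbb R^n)$, the product rule gives
$$\mathcal E(\chi F)=\langle AF,\chi^2F\rangle+\langle M(\nabla\chi\otimes F),\nabla\chi\otimes F\rangle .$$
Hence
$$\|\nabla(\chi F)\|^2+\varepsilon\|\chi F\|^2\le\|M\|_{\rm op}\,\|\nabla\chi\|_\infty^2\,\|F\|^2 .$$
Take $\chi=1$ on the ball of radius $R$, with $|\nabla\chi|\le1/R$, and let $R\to\infty$. We get $\nabla F=0$ and $\varepsilon F=0$. The case $\varepsilon=1$ gives essential self-adjointness by (F1). The case $\varepsilon=0$ gives the statement about the kernel. ∎

### Counting

Let $N_r(\lambda)$ be the rank, possibly infinite, of the spectral projection $\mathbf 1_{[0,\lambda)}(A_r)$. We claim that
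$$N_r(\lambda)\le d_r+N_{r+1}(\lambda-\rho)\qquad\text{for }\rho\le\lambda\le m\rho. \tag{4}$$

Let $E$ be a finite-dimensional subspace of the range of $\mathbf 1_{(0,\lambda)}(A_r)$. Since $t^2-\lambda t<0$ on $(0,\lambda)$, the quadratic form
$$q(F)=\|A_rF\|^2-\lambda\langle A_rF,F\rangle$$
is negative definite on $E$. Approximate a basis of $E$ in the graph norm by elements of $\mathcal D_r$, closely enough that the matrix of $q$ stays negative definite. This gives a subspace $E'\subset\mathcal D_r$ of the same dimension on which $q$ is negative definite. By Lemma 2,
$$\mathcal E(DF)<(\lambda-\rho)\|DF\|^2\qquad\text{for all }F\in E'\setminus\{0\}.$$
By the spectral theorem, this strict inequality forces $\mathbf 1_{[0,\lambda-\rho)}(A_{r+1})DF\ne0$. So the linear map $\mathbf 1_{[0,\lambda-\rho)}(A_{r+1})D$ is injective on $E'$, and $\dim E\le N_{r+1}(\lambda-\rho)$. The kernel of $A_r$ contributes at most $d_r$ further dimensions. This proves (4).

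Apply (4) with $\lambda=(m-r)\rho$ for $r=0,\dots,m-1$. Since $N_m(0)=0$, we obtain
$$\operatorname{rank}\mathbf 1_{[0,m\rho)}(L)=N_0(m\rho)\le d_0+\dots+d_{m-1}. \tag{5}$$
This holds for every $m\ge1$, so $L$ has discrete spectrum.

The right side of (5) is the number of Gaussian eigenvalues below $m\rho$. If $\lambda_k(\gamma_\rho^n)=m\rho$ with $m\ge1$, that number is less than $k$, and (5) gives $\lambda_k(\mu)\ge m\rho$. If $\lambda_k(\gamma_\rho^n)=0$, there is nothing to prove. Theorem 1 follows. ∎

**Remark.** Identity (2) uses the fact that derivatives of tensor fields commute, so the proof is specific to flat space. Some such restriction is necessary: the comparison fails for general weighted manifolds satisfying $\mathrm{CD}(\rho,\infty)$. See [15, §2.2] and the recent papers [1, 10].

## 3. A by-product: polynomial approximation

By (5), the Rayleigh quotient is at least $m\rho$ on some subspace of codimension $d_0+\dots+d_{m-1}$. Lemma 2 also identifies an explicit subspace of this kind, namely the orthogonal complement of the polynomials of degree less than $m$. The pull-back argument does not give this, since composition with a transport map does not preserve polynomials.

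Polynomials lie in $L^2(\mu)$ because $V$ grows at least quadratically. Let $H^1(\mu)$ be the completion of $C_c^\infty(\mathbb R^n)$ in the norm $(\|f\|^2+\|\nabla f\|^2)^{1/2}$.

**Theorem 4.** *For every $m\ge1$ and $f\in H^1(\mu)$,*
$$\min_{\deg p<m}\int(f-p)^2\,d\mu\le\frac1{m\rho}\int|\nabla f|^2\,d\mu .$$

Equality holds for $\mu=\gamma_\rho^n$ and a Hermite polynomial of degree $m$. The case $m=1$ is the classical Poincaré inequality, and $m=2$ follows from [8]. I have not found the general statement in the literature.

*Proof.* Let $\Pi_r$ be the orthogonal projection of $H_r$ onto the finite-dimensional space $\{\nabla^rp:\deg p<m\}$. We prove by downward induction on $r=m,\dots,0$ that
$$(m-r)\rho\,\|F-\Pi_rF\|^2\le\mathcal E(F)\qquad\text{for }F\in\mathcal D_r. \tag{6}$$
The case $r=m$ is trivial, and the case $r=0$ gives the theorem by density.

Let $r<m$, and put $\lambda=(m-r)\rho$ and $F_0=F-\Pi_rF$. The range of $\Pi_r$ contains all constant symmetric $r$-fields, so $F_0$ is orthogonal to them. By Lemma 3 there are $G_j\in\mathcal D_r$ with $AG_j\to F_0$.

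The proof of Lemma 2 shows that $\mathrm{Sym}(M\nabla G_j)=DG_j$. Hence, for $\deg p<m$,
$$\langle DG_j,\nabla^{r+1}p\rangle=\langle M\nabla G_j,\nabla^{r+1}p\rangle=\langle AG_j,\nabla^rp\rangle\longrightarrow0 .$$
Thus $\Pi_{r+1}DG_j\to0$. Lemma 2 and the induction hypothesis give
$$\|AG_j\|^2-\lambda\,\mathcal E(G_j)\ge-(\lambda-\rho)\|\Pi_{r+1}DG_j\|^2\longrightarrow0,$$
so $\limsup_j\mathcal E(G_j)\le\|F_0\|^2/\lambda$. By Cauchy–Schwarz,
$$\|F_0\|^2=\langle F_0,F\rangle=\lim_j\mathcal E(G_j,F)\le\lambda^{-1/2}\,\|F_0\|\,\mathcal E(F)^{1/2}.$$
This proves (6). ∎
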